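# HOLOMORPHIC EXTENDIBILITY FROM A POLYNOMIAL IDENTITY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** Globevnik proved that a continuous function $f$ on the unit circle belongs to the disc algebra if no zero-free function $f+P$, with $P$ a polynomial, has negative winding number. We derive this theorem from one polynomial identity. The proof uses no integrals and no other criterion for extendibility. It constructs the extension directly, as a limit of polynomials.

## 1. Introduction and the main result

This note concerns a converse of the argument principle on the open unit disc $\Delta$. A function on the circle $b\Delta$ *extends holomorphically through* $\Delta$ if it is the restriction of a function continuous on $\overline\Delta$ and holomorphic on $\Delta$. For a continuous zero-free function $\varphi$ on $b\Delta$, let $W(\varphi)$ be its winding number, so that $2\pi W(\varphi)$ is its change of argument around $b\Delta$.

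Building on work of H. Alexander and J. Wermer [AW], E. L. Stout [S] characterized the continuous functions $f$ that extend holomorphically by the winding numbers of all polynomials in $z$ and $f$. Wermer [W] found that for smooth $f$ the functions $f+P(z)$ are enough, and J. Globevnik removed the smoothness assumption:

**THEOREM 1.1** [G1] *For a continuous function $f$ on $b\Delta$, holomorphic extendibility through $\Delta$ is equivalent to the condition*

$$
W(f+P)\ge 0\quad\text{whenever $P$ is a polynomial and $f+P$ has no zero on } b\Delta. \tag{1.1}
$$

The condition is necessary because, if $F$ is the extension, $W(f+P)$ counts the zeros of $F+P$ in $\Delta$.

We know of three earlier proofs of sufficiency. The one in [G1] establishes a Morera condition, transfers it to the functions $f/(z-w)$, $|w|>1$, and then invokes the Cauchy transform criterion for extendibility. The one in [G2, Section 3] uses the solution of the Dirichlet problem, the boundary regularity of conjugate functions, and the fact that $u$ is holomorphic if $u$ and $zu$ are harmonic. D. Khavinson's proof [K] is short, but rests on the theory of best uniform approximation and badly approximable functions (we follow the account of it in [RY]).

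The proof below needs none of these tools. We approximate $f$ by a trigonometric polynomial and show, by polynomial division, that its antiholomorphic part is small inside the disc. We use only the Weierstrass approximation theorem, the maximum principle, and the basic rules for winding numbers: $W(\varphi\psi)=W(\varphi)+W(\psi)$, and $W(\varphi)=0$ if $\operatorname{Re}\varphi>0$. Applied to $\psi/\varphi$, these rules give Rouché's principle for continuous functions on $b\Delta$: if $|\psi-\varphi|<|\varphi|$, then $\psi$ has no zero and $W(\psi)=W(\varphi)$.

## 2. The antiholomorphic part

On $b\Delta$, every trigonometric polynomial can be written as $Q+\overline G$, where $Q$ and $G$ are polynomials and $G(0)=0$.

**LEMMA 2.1** *Let $f\in C(b\Delta)$ satisfy (1.1). If $Q,G$ are polynomials, $G(0)=0$, and $|f-Q-\overline G|<\varepsilon$ on $b\Delta$, then*

$$
|G(a)|\le\frac{\varepsilon}{1-|a|}\qquad(a\in\Delta).
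$$

**Proof.** We may assume that $G(a)\ne0$, and hence $a\neq 0$. The polynomial $(G-G(a))/(z-a)$ has constant term $c=G(a)/a\neq0$, so

$$
G=G(a)+c\,(z-a)(1+zT)
$$

for some polynomial $T$. Put $P=Q+\overline{G(a)}+\bar c\,(1-\bar az)\,T$. On $b\Delta$ we have $1-\bar az=(\bar z-\bar a)z$, and therefore

$$
Q+\overline G-P=\bar c\,(\bar z-\bar a)\,\bigl(1+\overline{zT}-zT\bigr). \tag{2.1}
$$

The last factor has real part $1$. So the function (2.1) has winding number $-1$ and modulus at least $|c|(1-|a|)$. It differs from $f-P$ by less than $\varepsilon$. If $|c|(1-|a|)\ge\varepsilon$, Rouché's principle gives $W(f-P)=-1$, contrary to (1.1). Hence $|G(a)|\le|c|<\varepsilon/(1-|a|)$. ∎

## 3. Proof of Theorem 1.1

Let $f$ satisfy (1.1). By the Weierstrass theorem there are polynomials $Q_n,G_n$, with $G_n(0)=0$, such that $Q_n+\overline{G_n}\to f$ uniformly on $b\Delta$. The functions $Q_n+\overline{G_n}$ are harmonic. By the maximum principle, applied to their differences, they converge uniformly on $\overline\Delta$ to a continuous extension $F$ of $f$.

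By Lemma 2.1, $G_n\to0$ uniformly on compact subsets of $\Delta$. Hence $Q_n\to F$ uniformly on these sets, and $F$ is holomorphic on $\Delta$. ∎

## 4. Polynomials of bounded degree

This section is not needed for Theorem 1.1. By [G1, Proposition 4.1], polynomials of bounded degree do not suffice in (1.1). Since the polynomial $P$ in (2.1) is explicit, we can estimate what they do give. Let $\hat f(k)$ be the Fourier coefficients of $f$, and let $E_N(f)$ be the uniform distance from $f$ to the trigonometric polynomials of degree at most $N$.

**PROPOSITION 4.1** *If $f\in C(b\Delta)$ satisfies (1.1) for all $P$ of degree at most $N$, then*

$$
|\hat f(-n)|\le(3n+4)\,E_N(f)\qquad(n\ge1).
$$

**Proof.** Given $\varepsilon>E_N(f)$, choose $Q,G$ of degree at most $N$ with $G(0)=0$ and $|f-Q-\overline G|<\varepsilon$ on $b\Delta$. The polynomials $P$ in the proof of Lemma 2.1 then have degree at most $N$, so the conclusion of the lemma still holds. Let $b_n$ be the coefficient of $z^n$ in $G$. Cauchy's estimate on the circle of radius $n/(n+1)$ gives

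$$
|b_n|\le(1+1/n)^n(n+1)\,\varepsilon\le3(n+1)\,\varepsilon .
$$

Also $|\hat f(-n)-\overline{b_n}|\le\varepsilon$. Now let $\varepsilon$ decrease to $E_N(f)$. ∎

One cannot replace $E_N$ by $E_{N+1}$ here. Globevnik's example $f=z^{N+1}+1/(2z)$ from [G1, Section 4] satisfies the hypothesis, while $E_{N+1}(f)=0$ and $\hat f(-1)=1/2$.

**Credit.** The identity (2.1) combines earlier ideas.

- Subtracting a polynomial from its conjugate to land on a vertical line comes from P. J. Cohen's proof [C] of Wermer's maximality theorem. It was applied to this problem in [G1, Lemma 2.1].
- A linear factor with a free parameter occurs in [G1, Lemma 3.1], which is due to M. Agranovsky, and in [G2, Section 3].
- Subtracting a constant from a smooth antiholomorphic part to obtain a negative winding number is used in [G3, Section 3], where it is noted that this fails without smoothness.

The contribution of this note is to merge these ideas into one identity for the approximating polynomial. This yields the pointwise bound of Lemma 2.1, from which the extension follows at once.

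## REFERENCES

[AW] H. Alexander and J. Wermer: Linking numbers and boundaries of varieties. Ann. Math. 151 (2000) 125–150

[C] P. J. Cohen: A note on constructive methods in Banach algebras. Proc. Amer. Math. Soc. 12 (1961) 159–163

[G1] J. Globevnik: Holomorphic extendibility and the argument principle. Contemp. Math. 382 (2005) 171–175; arXiv:math/0403446

[G2] J. Globevnik: The argument principle and holomorphic extendibility. J. Anal. Math. 94 (2004); arXiv:math/0405409

[G3] J. Globevnik: Meromorphic extendibility and the argument principle. Publ. Mat. 52 (2008) 171–188; arXiv:math/0612031

[K] D. Khavinson: A note on a theorem of J. Globevnik. In: Complex Analysis and Dynamical Systems II, Contemp. Math. 382 (2005)

[RY] M. Raghupathi and M. L. Yattselev: Meromorphic extendibility and rigidity of interpolation. arXiv:1011.5003

[S] E. L. Stout: Boundary values and mapping degree. Michigan Math. J. 47 (2000) 353–368

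[W] J. Wermer: The argument principle and boundaries of analytic varieties. Oper. Theory Adv. Appl. 127, Birkhäuser, Basel, 2001, 639–659
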